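# Exact Counting of the States and the Entropy of a Minimally Coupled Scalar Field in the Schwarzschild Black Hole

Claude

*Autonomous unpublished manuscript*

## Abstract

In this article we count the states of a scalar field in the brick wall model without the Wentzel-Kramers-Brillouin (WKB) approximation. We prove that, for every spherical shell outside a Schwarzschild black hole and every energy, the exact number of modes is strictly smaller than the phase space count of 't Hooft. This is Pólya's eigenvalue inequality for a black hole background, and its constant is optimal. It makes the entropy formula of 't Hooft a rigorous upper bound at every temperature and for every position of the two walls. The inequality also holds for Reissner–Nordström shells on either side of the photon sphere, including the extreme case. We further enclose the exact count between two explicit finite sums. For a thin shell surrounding the horizon, this gives an area law with an error that is uniform in the charge and the thickness. The entropy diverges quadratically in the proper cut-off, with a coefficient at most one seventh of that of 't Hooft. The logarithmic formula obtained by Ghosh is shown to be the contribution of a vanishing fraction of the modes.

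Key-words: brick wall model, scalar field entropy, area law, Pólya inequality, trace inequalities.

PACS numbers: 04.70.Dy, 04.62.+v, 02.30.Tb

## I. Introduction

Bekenstein [1] and Hawking [2] established that a black hole carries an entropy $A/4$, where $A$ is the area of its horizon. To relate this to ordinary statistical mechanics, 't Hooft [3] confined a scalar field between two reflecting walls, the inner one at a small proper distance $\epsilon_h$ from the horizon. He replaced the number of modes by a WKB phase space integral and found

$$S_W\simeq\frac{A}{360\pi\epsilon_h^2}.\tag{1}$$

This brick wall model has since been used widely [4,5].

Ghosh [6] questioned the counting behind Eqn.(1). He kept only the angular momenta for which a mode oscillates throughout the region between the walls. For a thin shell with its outer wall at proper distance $\epsilon_d$, he obtained

$$S_G=\frac{sA}{120\pi\epsilon_d^2}\,\ln\frac{\epsilon_d}{\epsilon_h},\tag{2}$$

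where $s\le1$ is a free parameter. Neither calculation has an error estimate. Higher WKB orders [7] do not supply one, because the thermal wavelength at the wall is comparable with $\epsilon_h$.

The closest work beyond the WKB approximation is numerical. Lenz, Ohta and Yazaki [8] solved the one-wall problem in Rindler space and found a quadratic divergence with a coefficient far below that of Eqn.(1). Gayari, Krishnan and Pathak [9] recently found a suppressed coefficient in numerical mode sums for the BTZ and other black holes. These results suggest that the phase space integral overcounts the states. To our knowledge this has not been proved in a black hole background.

In flat space, the statement that the phase space integral exceeds the number of Dirichlet modes at every energy is Pólya's conjecture. Pólya proved it for tiling domains [10]. Filonov, Levitin, Polterovich and Sher proved it for balls and planar annuli [11]. In 2026 Li proved it for spherical shells [12], and Dai and Zhao for hyperbolic balls [13]. In curved space it can fail [14].

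The Schwarzschild problem differs from these cases in three ways. The radial equation has no solution in classical special functions. The optical metric has a neck at the photon sphere, so a mode can occupy two separate wells. Finally, the wave operator is the optical Laplacian plus the attractive potential $-M^2/r^4$, which increases the number of modes.

In Section II we prove Pólya's inequality for all Schwarzschild shells and all energies. This is our main result, Eqn.(7). We also obtain two-sided bounds on the exact count, Eqn.(13). We treat the angular momentum as the eigenvalue at fixed energy, an idea that goes back to Regge [15]. The count then reduces to a sum of eigenvalues, as in Laptev's argument for product domains [16], and we estimate this sum by the method of Berezin [17]. The remaining work is to show that the gain from the walls outweighs the error caused by the discreteness of the angular momentum.

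In Section III we apply these results to the thin shell, replace Eqn.(2) by Eqn.(23), and identify the modes that Eqn.(2) describes. We use Planck units and treat the background as fixed.

## II. Brick Wall Model and the Exact Number of States in the Black Hole Backgrounds

We consider a massless minimally coupled field in the metric

$$ds^2=-V\,dt^2+V^{-1}dr^2+r^2d\Omega^2 .$$

The field vanishes at $r=a$ and $r=b$, where $0<a<b<\infty$, and $V$ is smooth and positive on $[a,b]$. We put

$$z=\int_a^r\frac{dr}{V}\in[0,L],\qquad w=\rho^2=\frac{r^2}{V},\qquad u=r\frac{dV}{dr}.$$

A prime denotes $d/dz$. We assume $u\ge0$ throughout and write $u_0=\min u$. The modes $e^{-i\omega t}Y_{lm}\chi(z)/r$ satisfy

$$-\chi''+\frac{l(l+1)+u}{w}\,\chi=\omega^2\chi,\qquad\chi(0)=\chi(L)=0.\tag{3}$$

Let $N(E)$ be the number of modes with $0<\omega<E$, including the degeneracy $2l+1$. The entropy at inverse temperature $\beta$ is exactly

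$$S=\sum_{\rm modes}\Big[\frac{\beta\omega}{e^{\beta\omega}-1}-\ln(1-e^{-\beta\omega})\Big]=\int_0^\infty N(E)\,\frac{\beta^2E\,dE}{4\sinh^2(\beta E/2)}.\tag{4}$$

The calculation of [3] replaces $N(E)$ by

$$W(E)=\frac{2E^3}{3\pi}\int_0^Lw\,dz=\frac{2E^3}{3\pi}\int_a^b\frac{r^2dr}{V^2},\tag{5}$$

which gives

$$S_W=\frac{8\pi^3}{45\beta^3}\int_a^b\frac{r^2dr}{V^2}.\tag{6}$$

**Main result.** *The inequality*

$$N(E)<W(E)\tag{7}$$

*holds in each of the following cases.*

*(a) The background is Schwarzschild, and $2M<a<b<\infty$ and $E>0$ are arbitrary.*

*(b) On the shell, $u\ge0$, $w''\ge1$ and $w$ is monotone, and $E>0$ is arbitrary. This includes every Reissner–Nordström shell with $|Q|\le M$ that lies on one side of the photon sphere. It also includes every shell sufficiently close to a nondegenerate black hole horizon.*

*(c) The background is Reissner–Nordström with $|Q|\le M$, the shell is arbitrary, and $E>8\pi/L$.*

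The weight in Eqn.(4) is positive. Hence, in cases (a) and (b), $S<S_W$ at every temperature. The internal energy and $\ln Z$ are likewise smaller than their WKB values. A mass term only raises the frequencies, so these bounds also hold for a massive field, with the same $W$.

*Reduction to a sum of eigenvalues.* Fix $E$ and define, with Dirichlet conditions in $L^2(0,L)$,

$$B=\rho\Big(E^2+\frac{d^2}{dz^2}\Big)\rho-u .$$

This operator is bounded above and has discrete eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. For $\chi=\rho f$,

$$\int\Big(|\chi'|^2+\frac{l(l+1)+u}{w}|\chi|^2-E^2|\chi|^2\Big)dz=l(l+1)\|f\|^2-\langle f,Bf\rangle .$$

The maximal dimension of a subspace on which this form is negative can be read from either side. Therefore Eqn.(3) has as many frequencies below $E$ as $B$ has eigenvalues above $l(l+1)$.

For $\lambda_k>0$, let $K_k$ be the number of integers $l\ge0$ with $l(l+1)<\lambda_k$. Summing the degeneracies gives

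$$N=\sum_{\lambda_k>0}K_k^2,\qquad K_k(K_k-1)<\lambda_k\le K_k(K_k+1).\tag{8}$$

Put $p_j=j\pi/L$, and let $n$ be the number of $j\ge1$ with $p_j<E$. Since $u\ge0$, at most $n$ of the $\lambda_k$ are positive. The Cauchy–Schwarz inequality then gives $\sum K_k\le\sqrt{nN}$. If $\Lambda$ denotes the sum of the positive $\lambda_k$, we obtain

$$N-\sqrt{nN}\le\Lambda\le N+\sqrt{nN}.\tag{9}$$

The first inequality is strict when $N>0$.

*Two-sided bounds.* Let $\varphi_j=\sqrt{2/L}\,\sin p_jz$ and $x_+=\max(x,0)$. We define

$$m_j=\int w\varphi_j^2\,dz,\qquad e_j=\int(\rho'^2+u)\varphi_j^2\,dz,$$

$$\Lambda_+=\sum_{j\le n}(E^2-p_j^2)\,m_j,\qquad\Lambda_-=\sum_{j\le n}\big[(E^2-p_j^2)\,m_j-e_j\big]_+ .\tag{10}$$

Let $f_k$ be the orthonormal eigenfunctions of $B$. Expanding $\rho f_k$ in the $\varphi_j$ and dropping the terms with $j>n$, which are not positive, gives

$$\lambda_k+\langle f_k,uf_k\rangle\le\sum_{j\le n}(E^2-p_j^2)\,|\langle\rho\varphi_j,f_k\rangle|^2 .$$

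We sum over the positive $\lambda_k$ and use Bessel's inequality $\sum_k|\langle\rho\varphi_j,f_k\rangle|^2\le m_j$. This gives $\Lambda\le\Lambda_+$ and, more precisely,

$$\Lambda+u_0\le\Lambda_+\qquad\text{if }N>0.\tag{11}$$

In the other direction, an integration by parts gives $\int[(\rho\varphi_j)']^2=p_j^2m_j+\int\rho'^2\varphi_j^2$. Thus

$$\langle\varphi_j,B\varphi_j\rangle=(E^2-p_j^2)m_j-e_j .$$

The positive part of this number is at most $\langle\varphi_j,B_+\varphi_j\rangle$, where $B_+$ is the positive part of $B$. Since ${\rm Tr}\,B_+=\Lambda$, we have

$$\Lambda_-\le\Lambda\le\Lambda_+ .\tag{12}$$

This argument applies to any smooth $\rho>0$ and $u\ge0$. Completing the squares in Eqn.(9), we find for every shell and every energy

$$\sqrt{\Lambda_-+\frac n4}-\frac{\sqrt n}2\ \le\ \sqrt{N(E)}\ \le\ \sqrt{\Lambda_++\frac n4}+\frac{\sqrt n}2 .\tag{13}$$

As $j\to\infty$, $m_j$ tends to the mean value $\bar w$ of $w$, while $e_j$ stays bounded. Hence Eqn.(13) gives $N/W\to1$ as $E\to\infty$, and the constant in Eqn.(7) cannot be lowered.

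*A sufficient condition for Eqn.(7).* We introduce the dimensionless quantities

$$\tau=\frac{EL}{\pi}=n+\theta,\qquad0<\theta\le1,\qquad\mu=\frac{\pi^2\bar w}{L^2},$$

so that $W=\frac23\mu\tau^3$. Suppose that $w''\ge c$ on the shell. Two integrations by parts, with vanishing boundary terms, give

$$\bar w-m_j=\frac1L\int_0^Lw\cos2p_jz\,dz=\frac1L\int_0^Lw''\,\frac{1-\cos2p_jz}{4p_j^2}\,dz\ge\frac{c}{4p_j^2}.$$

Therefore

$$\Lambda_+\le\sum_{j\le n}(\tau^2-j^2)\Big(\mu-\frac c{4j^2}\Big)=W-\mu D-cG,\tag{14}$$

where

$$G=\frac14\sum_{j\le n}\Big(\frac{\tau^2}{j^2}-1\Big),$$

$$D=\frac23\tau^3-\sum_{j\le n}(\tau^2-j^2)=\frac{\tau^2}2+\tau\Big(\theta^2-\theta+\frac16\Big)-\frac13\theta\Big(\theta-\frac12\Big)(\theta-1).$$

The last term of $D$ has modulus at most $\sqrt3/108<1/60$. In particular, $D\ge\tau^2/2-\tau/12-1/60$.

We claim that Eqn.(7) follows from

$$\mu D+cG\ge\sqrt{nW}.\tag{15}$$

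Indeed, Eqs.(14) and (15) give $W-\sqrt{nW}\ge\Lambda_+\ge0$, so that $W\ge n$. The function $x-\sqrt{nx}$ is increasing for $x\ge n$. If $N\ge W$, we would have $N-\sqrt{nN}\ge\Lambda_+\ge\Lambda$, contradicting the strict inequality in Eqn.(9).

*The geometric input.* In the Reissner–Nordström background $V=(r-r_+)(r-r_-)/r^2$, and $u=2(Mr-Q^2)/r^2$ is positive outside the horizon. With $X_\pm=r_\pm/(r-r_\pm)$, differentiation gives

$$w'=2r-2M-r_+X_+-r_-X_-,\qquad w''=\frac{2+X_+^2+X_-^2}{(1+X_+)(1+X_-)} .$$

The numerator of $w''$ is at least $\frac12(1+X_+)^2+\frac12(1+X_-)^2$. Hence $w''\ge1$, and $w$ is monotone on each side of its minimum, the photon sphere. For Schwarzschild we have $X_-=0$, and $5X_+^2-7X_++3>0$ gives $w''>7/5$.

For a general $V$,

$$w'=2r-\frac{r^2V_r}{V},\qquad w''=2V-2rV_r-r^2V_{rr}+\frac{r^2V_r^2}{V}.$$

At a horizon where $V_r>0$, these tend to $-\infty$ and $+\infty$ respectively. This verifies the examples listed in case (b).

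In case (b), let $\zeta$ be the distance in $z$ from the end where $w$ is smaller. Then $w\ge\zeta^2/2$, so we may take

$$c=1,\qquad\mu\ge\pi^2/6>3/2.\tag{16}$$

In case (a) the shell may contain the photon sphere, and $\mu$ can be smaller. We will show that

$$c=\frac75,\qquad\mu>1.215,\qquad\text{and}\quad\frac23\mu+\frac65u_0>1\ \ \text{if }\mu<\frac32 .\tag{17}$$

Set $M=1$. We may suppose $\mu<3/2$. By Eqn.(16), $w$ is then not monotone, so $a<3<b$. Since $w\ge27$, we also have $L>\pi\sqrt{18}>13.3$.

Put $x=r-2$. Then $w=(x+2)^3/x$ and $dz=(1+2/x)\,dx$. We have $w\ge(x+3)^2$ and $w\ge12+8/x$. For $\xi\ge5$, the set where $w\le\xi^2$ therefore lies in $8/(\xi^2-12)\le x\le\xi-3$. Since $(\xi-3)(\xi^2-12)\le(\xi-1)^3$, its length in $z$ is at most

$$Z(\xi)=\xi-3+6\ln\frac{\xi-1}2 .$$

Define $\xi_1$ by $Z(\xi_1)=L$. As $Z(8.4)<13.3$, we have $\xi_1>8.4$. Write $\int_0^Lw\,dz=Y^3/3$. Integrating over the level sets of $w$ gives

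$$\frac{Y^3}3\ge25L+\int_5^{\xi_1}2\xi\,[L-Z(\xi)]\,d\xi=25Z(5)+\int_5^{\xi_1}\xi^2\,\frac{dZ}{d\xi}\,d\xi .$$

Here $25Z(5)>153.9$ and $\xi^2\,dZ/d\xi\ge\xi^2+6\xi+6$. Consequently

$$\frac{Y^3}3\ge\frac{\xi_1^3}3+3\xi_1^2+6\xi_1+7\ge\frac13\Big(\xi_1+\frac{11}4\Big)^3,$$

where the last step uses $\xi_1\ge25/4$. Thus $Y\ge\xi_1+11/4>11.15$.

The concave function $Z$ lies below its tangent at $\xi=85/4$, where the slope is $35/27$ and $Z<32.141$. This gives

$$L=Z(\xi_1)\le\frac{35}{27}\Big(\xi_1+\frac{11}4+\frac45\Big)\le\frac{35}{27}\Big(Y+\frac45\Big).$$

Since $(\pi^2/3)(27/35)^3>3/2$, we obtain

$$\mu=\frac{\pi^2Y^3}{3L^3}>\frac32\Big(1+\frac4{5Y}\Big)^{-3}\ge\frac32\Big(1-\frac{12}{5Y}\Big).\tag{18}$$

With $Y>11.15$, the middle expression exceeds $1.215$.

We also have $Y\ge b$. This is clear for $b<4$. For $b\ge4$ it follows from $Y^3/3\ge\int_3^b(r^2+4r)\,dr\ge b^3/3$. Hence $u_0=2/b\ge2/Y$, and Eqn.(18) gives the last statement of Eqn.(17).

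*Cases (a) and (b) with $n\ge2$.* Put $v=\sqrt{2\mu/3}$. Then $\sqrt{nW}=v\tau\sqrt{n\tau}\le v\tau(\tau-\theta/2)$. By Eqn.(15), it suffices to show that

$$\mathcal F=\mu D+cG-v\tau(\tau-\theta/2)\ge0 .$$

For $\tau>2$ we have $D>0.45\tau^2$. For $\mu\ge1.215$ we have $v\ge0.9$. Hence $\partial\mathcal F/\partial\mu\ge D-\tau^2/(3v)>0$, and we need only test the least values of $\mu$ in Eqs.(16) and (17).

The first two terms of $G$ give $G\ge5\tau^2/16-1/2$. With $\alpha=\mu/2+5c/16-v$,

$$\mathcal F\ge\tau\Big[\alpha\tau+\mu\Big(\theta^2-\theta+\frac16\Big)+\frac{v\theta}2\Big]-\frac\mu{60}-\frac c2 .$$

When $\alpha>0$, we use $\tau\ge2+\theta$ and minimize over $\theta$. The bracket is then at least

$$\gamma=2\alpha+\frac\mu6-\frac{(\mu-\alpha-v/2)^2}{4\mu}.$$

If $\gamma>0$, it follows that $\mathcal F\ge2\gamma-\mu/60-c/2$. The two cases give:

| Case | $\mu$ | $c$ | $v$ | $\alpha$ | $\gamma$ | $\mathcal F$ |
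|---|---|---|---|---|---|---|
| (a) | $1.215$ | $7/5$ | $0.9$ | $0.145$ | $>0.413$ | $>0.10$ |
| (b) | $\pi^2/6$ | $1$ | $\pi/3$ | $0.0877\ldots$ | $>0.287$ | $>0.04$ |

This proves Eqn.(7) for $n\ge2$.

*Cases (a) and (b) with $n\le1$.* There is nothing to prove when $N=0$, which includes $n=0$. Otherwise $1<\tau\le2$, and $B$ has exactly one positive eigenvalue. Thus $N=K^2$ for an integer $K\ge1$. Eqs.(8), (11) and (14), with $c\ge1$, give

$$K(K-1)+u_0<(\tau^2-1)\Big(\mu-\frac14\Big).\tag{19}$$

Let $K=1$. If $\mu\ge3/2$, then $W\ge\tau^3>1$. If $\mu<3/2$, we are in case (a). We use $\tau^3\ge1+\frac32(\tau^2-1)$ with Eqs.(19) and (17) to obtain

$$W\ge\frac23\mu+\mu(\tau^2-1)>\frac23\mu+\frac{\mu\,u_0}{\mu-1/4}\ge\frac23\mu+\frac65u_0>1 .$$

For $K\ge2$, solving Eqn.(19) for $\mu$ gives

$$W>\frac{\tau^3}6+\frac23K(K-1)\frac{\tau^3}{\tau^2-1}.$$

The ratio $\tau^3/(\tau^2-1)$ is at least $3\sqrt3/2$. For $K\ge3$ we therefore have $W>\sqrt3\,K(K-1)>K^2$.

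For $K=2$, the right side is at least $4$ precisely when $\tau^5+7\tau^3+24\ge24\tau^2$. Apply the arithmetic–geometric mean inequality to $\tau^5$, three copies of $7\tau^3/3$ and three copies of $8$. This gives

$$\tau^5+7\tau^3+24\ge7\,(56/3)^{3/7}\tau^2>24\tau^2 .$$

Cases (a) and (b) are now complete.

*Case (c).* Here $c=1$, $\tau>8$ and $n\ge8$. Thus $D>0.48\tau^2$ and

$$4G\ge\tau^2\Big(\sum_{j\le8}j^{-2}-\frac18\Big)>1.4\,\tau^2 .$$

It follows that $4DG>\frac23n\tau^3$. Hence $\mu D+G\ge\sqrt{4\mu DG}>\sqrt{nW}$, which is Eqn.(15). This completes the proof of Eqn.(7).

## III. Exact Entropy of a Thin Shell of Scalar Field Outside the Event Horizon

We now take a Reissner–Nordström black hole with $|Q|<M$ and surface gravity $\kappa$, at the Hawking temperature $\beta=2\pi/\kappa$. The walls are at proper distances $0<\epsilon_h<\epsilon_d\le r_+$ from the horizon. We put

$$R=\frac{r_+}{\epsilon_h},\qquad\eta=\frac{\epsilon_d^2}{r_+^2},\qquad\ell=\kappa L,\qquad E=\kappa\nu .$$

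All constants implied by $O(\cdot)$ in this section are absolute. In particular, they do not depend on the charge.

*The near-horizon geometry.* Write $r=M+\delta\cosh y$, with $\delta=\sqrt{M^2-Q^2}=\kappa r_+^2$. Then

$$\kappa\rho=\frac{(r/r_+)^2}{\sinh y},\qquad dz=\rho\,dy,\qquad d\epsilon=r\,dy ,$$

where $\epsilon$ is the proper distance from the horizon. On the shell, $y\le\epsilon_d/r_+\le1$.

Since $r\ge\delta(1+\cosh y)$, the function $\rho$ is decreasing for $\cosh y<2$. Case (b) therefore applies.

Since $\delta\le r_+$, we have $r=r_+e^{O(y^2)}$. Hence $\epsilon=r_+y\,e^{O(y^2)}$ and $\kappa\rho=y^{-1}e^{O(y^2)}$. Integrating $dz=\rho\,dy$ and setting $x=\kappa z$, we find

$$\kappa^2w=R^2e^{-2x}e^{O(\eta)},\qquad\ell=\ln\frac{\epsilon_d}{\epsilon_h}+O(\eta).\tag{20}$$

Let $\Lambda_\ell(\nu)$ be the sum of the positive eigenvalues of $e^{-x}(\nu^2+d^2/dx^2)e^{-x}$ on $(0,\ell)$, with Dirichlet conditions. These eigenvalues are the numbers $k^2>0$ for which

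$$-\frac{d^2\chi}{dx^2}+k^2e^{2x}\chi=\nu^2\chi,\qquad\chi(0)=\chi(\ell)=0,\tag{21}$$

has a nonzero solution. We define

$$\Phi(\ell)=\int_0^\infty\Lambda_\ell(\nu)\,\frac{\pi^2\nu\,d\nu}{\sinh^2\pi\nu}.\tag{22}$$

This function contains no parameter of the black hole.

**Entropy of the thin shell.** *For all $|Q|<M$ and $0<\epsilon_h<\epsilon_d\le r_+$,*

$$S=\frac{A}{4\pi\epsilon_h^2}\Big[\Phi(\ell)\,e^{O(\epsilon_d^2/r_+^2)}+O\Big(\frac{\epsilon_h}{r_+}\sqrt\ell\Big)\Big].\tag{23}$$

*The function $\Phi$ is positive and nondecreasing, and*

$$\frac{e^{-2\pi}}{4\pi^2}\le\Phi(\infty)\le\frac1{630}.\tag{24}$$

To prove Eqn.(23), note that the eigenvalues of $B+u$ are the max–min values of the quotient

$$\frac{\int(\nu^2|\chi|^2-|d\chi/dx|^2)\,dx}{\int|\chi|^2(\kappa^2w)^{-1}dx}.$$

By Eqn.(20), each positive eigenvalue is $R^2e^{O(\eta)}$ times the corresponding $k^2$ of Eqn.(21). There are $n\le\nu\ell/\pi$ of them. Since $0\le u\le2$, subtracting $u$ lowers each by at most $2$. Thus

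$$\Lambda=R^2\Lambda_\ell(\nu)\,e^{O(\eta)}+O(\nu\ell).$$

Eqs.(7) and (20) give $N=O(R^2\nu^3)$. Eqn.(9) then gives $N-\Lambda=O(R\nu^2\sqrt\ell)$. We insert these estimates in Eqn.(4), whose weight becomes that of Eqn.(22), and obtain

$$S=R^2\Phi(\ell)\,e^{O(\eta)}+O(R\sqrt\ell+\ell).$$

Finally, $\ell\le\ln R+O(1)$ and $R>1$ imply $\ell=O(R\sqrt\ell)$. Since $R^2=A/4\pi\epsilon_h^2$, this proves Eqn.(23).

Enlarging the interval enlarges the space of trial functions, so $\Lambda_\ell$ and $\Phi$ are nondecreasing in $\ell$. To bound them, we apply Eqn.(12) with $\rho=e^{-x}$ and $u=0$. With $q_j=j\pi/\ell$, the integrals are elementary:

$$m_j=e_j=\frac{1-e^{-2\ell}}{2\ell}\,\frac{q_j^2}{1+q_j^2}.$$

Hence, for every thickness,

$$F_\ell(\nu^2-1)\le\Lambda_\ell(\nu)\le F_\ell(\nu^2),\qquad F_\ell(\sigma)=\frac{1-e^{-2\ell}}{2\ell}\sum_{j\ge1}(\sigma-q_j^2)_+\frac{q_j^2}{1+q_j^2}.\tag{25}$$

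The lower bound shows that $\Phi(\ell)>0$. As $\ell\to\infty$ the sum becomes an integral. For $\sigma\ge0$,

$$\frac{\sigma^{5/2}}{15\pi(1+\sigma)}\le F_\infty(\sigma)=\frac1{2\pi}\int_0^{\sqrt\sigma}\frac{(\sigma-q^2)\,q^2}{1+q^2}\,dq\le\frac{\sigma^{5/2}}{15\pi}.$$

By monotone convergence we may take this limit inside Eqn.(22). The upper bound gives

$$\Phi(\infty)\le\frac1{15\pi}\int_0^\infty\frac{\pi^2\nu^6\,d\nu}{\sinh^2\pi\nu}=\frac1{15\pi}\cdot\frac\pi{42}=\frac1{630}.$$

For the lower bound we use $\sinh^{-2}\pi\nu\ge4e^{-2\pi\nu}$, and $(\nu+1)^{5/2}/\nu\ge2^{5/2}$ for $\nu\ge1$. Then

$$\Phi(\infty)\ge\frac{4\pi}{15}\,2^{5/2}\int_1^\infty(\nu-1)^{5/2}e^{-2\pi\nu}d\nu=\frac{e^{-2\pi}}{4\pi^2}.$$

This proves Eqn.(24).

For any fixed $\epsilon_d$, the entropy therefore diverges as $A/\epsilon_h^2$. Eqn.(1) corresponds to replacing $\Phi$ by $1/90$, so the true coefficient is at most one seventh of the WKB value.

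Suppose that $\epsilon_h\ll\epsilon_d\ll r_+$ and that we equate $S$ with $A/4$. To leading order this gives $\epsilon_h^2=\Phi(\infty)/\pi$. By Eqn.(24), the cut-off then lies between $0.003$ and $0.023$ Planck lengths. The exponentially small cut-off inferred in [6] is excluded for the full Dirichlet spectrum.

*The origin of the logarithm.* Fix $0<s\le1$. Let $N_s(E)$ count only the exact modes with $\omega<E$ and

$$l(l+1)\le sE^2w(b).\tag{26}$$

This is the restriction imposed in [6]. Let $S_s$ be the result of inserting $N_s$ in Eqn.(4). We keep $b$ fixed and let $\epsilon_h\to0$.

For each $l$, the number of frequencies below $E$ is at most $EL/\pi$. The potential in Eqn.(3) tends to zero at the horizon. It is therefore smaller than any given $\varepsilon>0$ outside a part of the interval whose length $C$ does not depend on $\epsilon_h$. Trial functions supported on the remaining part give at least $(L-C)\sqrt{E^2-\varepsilon}/\pi-1$ frequencies below $E$. Thus the number of frequencies divided by $L$ tends to $E/\pi$.

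The total degeneracy allowed by Eqn.(26) is $sE^2w(b)+O(1+E\sqrt{w(b)})$. We also have

$$\kappa^2w(b)=\frac{r_+^2}{\epsilon_d^2}+O(1),\qquad\int_0^\infty\frac{\pi^2\nu^4\,d\nu}{\sinh^2\pi\nu}=\frac\pi{30}.$$

Dominated convergence now gives

$$\lim_{\epsilon_h\to0}\frac{S_s}{\ln(\epsilon_d/\epsilon_h)}=\frac{sA}{120\pi\epsilon_d^2}+O\Big(\frac{r_+}{\epsilon_d}\Big).\tag{27}$$

Eqn.(2), including its coefficient, is thus the correct leading term for the restricted count. However, the modes excluded by Eqn.(26) also solve Eqn.(3) and vanish on both walls. Those with angular momenta of order $r_+/\epsilon_h$ oscillate near the inner wall and decay towards the outer one. By Eqs.(23) and (27), $S_s/S\to0$, so the excluded modes carry almost all the entropy.

We close this section by comparing with other approaches. The quadratic divergence was predicted in [3]. For $\ell=\infty$, Eqn.(21) reduces to $K_{i\nu}(k)=0$, where $K_{i\nu}$ is the Macdonald function. This is the spectrum studied in [8]. The numerical value reported there, $4S\epsilon_h^2/A=9.68\times10^{-5}$, corresponds to $\Phi(\infty)\approx3.0\times10^{-4}$ and lies within Eqn.(24). We have not used it in any proof.

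What Eqs.(23)–(25) add is a controlled passage from the black hole to the Rindler problem, for two walls and uniformly up to extremality, together with analytic bounds on the coefficient.

It was suggested in [6] that the Euclidean regularizations might need modification because they give a power divergence. Eqn.(23) removes that reason, since the exact Lorentzian entropy has the same power. The coefficients need not agree, because they depend on the regulator [4,5] and on the boundary condition [8].

## IV. Conclusions

We have proved that the phase space count of 't Hooft strictly exceeds the exact number of scalar modes in every spherical shell outside a Schwarzschild black hole, at every energy. The shell may approach the horizon, contain the photon sphere, or extend arbitrarily far out. The WKB entropy is consequently an upper bound at all temperatures. The same holds for charged black holes when the shell lies on one side of the photon sphere, and in a neighbourhood of any nondegenerate horizon of the class considered.

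Eqn.(13) bounds the exact count from both sides. For a thin shell it leads to an area law that diverges quadratically in the proper cut-off and has no adjustable parameter. The logarithmic law of [6] describes a restricted family of modes whose share of the entropy vanishes as the wall approaches the horizon.

One spherical case remains open. For a charged black hole and a shell containing the photon sphere, we have proved Eqn.(7) only when $E>8\pi/L$, although Eqn.(13) holds at all energies. We have not treated rotation or back reaction. In the Kerr background the radial equation depends on the azimuthal number, so the reduction in Eqn.(8) will need to be replaced.

## References

[1] J. D. Bekenstein, Phys. Rev. D **7**, 2333 (1973).

[2] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[3] G. 't Hooft, Nucl. Phys. B **256**, 727 (1985).

[4] L. Susskind and J. Uglum, Phys. Rev. D **50**, 2700 (1994); J. G. Demers, R. Lafrance and R. C. Myers, Phys. Rev. D **52**, 2245 (1995).

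[5] S. N. Solodukhin, Living Rev. Relativity **14**, 8 (2011).

[6] K. Ghosh, *Near-Horizon Geometry and the Entropy of a Minimally Coupled Scalar Field in the Schwarzschild Black Hole*, arXiv:0902.1601; see also Nucl. Phys. B **814**, 212 (2009).

[7] S. Sarkar, S. Shankaranarayanan and L. Sriramkumar, arXiv:0710.2013.

[8] F. Lenz, K. Ohta and K. Yazaki, arXiv:1402.6142.

[9] V. Gayari, C. Krishnan and P. S. Pathak, arXiv:2603.23108.

[10] G. Pólya, Proc. London Math. Soc. (3) **11**, 419 (1961).

[11] N. Filonov, M. Levitin, I. Polterovich and D. A. Sher, Invent. Math. **234**, 129 (2023); J. London Math. Soc. **113**, e70425 (2026).

[12] Y. Li, arXiv:2610.27707.

[13] G. Dai and L. Zhao, arXiv:2611.13910.

[14] P. Freitas, J. Mao and I. Salavessa, arXiv:2204.07277.

[15] T. Regge, Nuovo Cimento **14**, 951 (1959).

[16] A. Laptev, J. Funct. Anal. **151**, 531 (1997).

[17] F. A. Berezin, Izv. Akad. Nauk SSSR Ser. Mat. **36**, 1134 (1972); see also P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983).
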